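\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{step}{Step}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cay}{{\rm Cay}}
\newcommand{\tw}{\tilde{\partial}}

\begin{document}

\title{Weakly distance-regular digraphs of valency three\\ with one type of arcs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang, Lv and Wang determined the commutative weakly distance-regular digraphs of valency $3$ that have girth at least $3$ and a single type of arcs. We give a short, self-contained proof of their theorem, which needs no computer enumeration.
\end{abstract}

\section{Introduction}

All digraphs in this paper are finite and strongly connected, with no loops or multiple arcs. Let $\Gamma$ be a digraph with vertex set $V$, and write $x\to y$ if $(x,y)$ is an arc. A \emph{walk} of length $l$ is a sequence $x_0\to x_1\to\cdots\to x_l$. It is \emph{closed} if $x_0=x_l$. The least positive length of a closed walk is the \emph{girth} $g$, and a closed walk of length $g$ is a \emph{minimal circuit}. Let $\partial(x,y)$ be the least length of a walk from $x$ to $y$. The \emph{two way distance} is $\tw(x,y)=(\partial(x,y),\partial(y,x))$, and the \emph{type} of an arc is its two way distance. The nonempty sets $\Gamma_{a,b}=\{(x,y)\mid\tw(x,y)=(a,b)\}$ are the \emph{relations} of $\Gamma$. We reserve the word ``relation'' for these sets.

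The digraph $\Gamma$ is \emph{weakly distance-regular} if, for all relations $P,Q,R$, the number of vertices $z$ with $(x,z)\in P$ and $(z,y)\in Q$ takes the same value $p_{P,Q}^{R}$ for all $(x,y)\in R$. It is \emph{commutative} if moreover $p_{P,Q}^R=p_{Q,P}^R$ always holds.

These digraphs were introduced by Wang and Suzuki \cite{WS}, and Suzuki \cite{S} asked for their classification in valency $3$. Wang \cite{W} settled the commutative case of girth $2$. For larger girth, Yang, Lv and Wang treated two types of arcs in \cite{YLW1} and one type in \cite{YLW2}. Fan, Wang and Yang \cite{FWY} later proved a related theorem for valency greater than $3$. Our purpose is to give a simpler proof of the main result of \cite{YLW2}.

\begin{thm}[{\cite[Theorem 1.1]{YLW2}}]\label{main}
Suppose that $\Gamma$ is a commutative weakly distance-regular digraph of valency $3$ and girth $g\geq3$, all of whose arcs have the same type. Up to isomorphism, $\Gamma$ is one of:
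\begin{itemize}
\item[{\rm(i)}] $\Cay(\Z_7,\{1,2,4\})$.
\item[{\rm(ii)}] $\Cay(Q_8,\{i,j,k\})$, where $Q_8$ is the quaternion group.
\item[{\rm(iii)}] $\Cay(\Z_{13},\{1,3,9\})$.
\item[{\rm(iv)}] Digraph number $18$ on $18$ vertices in Hanaki's catalogue {\rm\cite{H}}.
\item[{\rm(v)}] $\Cay(\Z_3^3,\{(1,0,0),(0,1,0),(0,0,1)\})$.
\item[{\rm(vi)}] $\Cay(\Z_g\times\Z_3,\{(1,0),(1,1),(1,2)\})$.
\item[{\rm(vii)}] $\Cay(\Z_n\times\Z_n,\{(1,0),(0,1),(-1,-1)\})$, where $n\notin3\Z\setminus\{3\}$.
\item[{\rm(viii)}] $\Cay(\Z_n\times\Z_{3n},\{(0,1),(1,1),(-1,-2)\})$, where $n\geq2$.
\end{itemize}
\end{thm}

We obtain (iv) in an explicit form. Let $\Pi$ be the digraph with vertices $p_{i,a}$, $q_{j,a}$ and arcs
\[
p_{i,a}\to q_{j,a+ij}\to p_{i,a+1}\qquad(i,j,a\in\Z_3).
\]
We prove the theorem with $\Pi$ in place of (iv). As recorded in \cite{YLW2}, the catalogue entry satisfies the hypotheses and is not a Cayley digraph, so it is then isomorphic to $\Pi$. The catalogue is used only to match these two names.

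The only earlier proof that we know of is the one in \cite{YLW2}. It disposes of one case by a theorem of Li et al., splits the rest into eight cases, and identifies five small digraphs through the enumeration in \cite{H}. Two of its cases require long analyses of chains, lines and planes, based on an idea of Hirasaka \cite{Hi}. Here they share one covering $\Z^3\to V$, and the families (i), (iii), (vii) and (viii) arise together from ideals of the Eisenstein integers. The long case analysis in \cite[Section 4]{YLW2} is replaced by one counting bound, Lemma \ref{four}. Arguments adapted from earlier work are credited where they occur and are proved in full.

We now fix notation. From here on, $\Gamma$ satisfies the hypotheses of Theorem \ref{main}. We identify a subset $R$ of $V\times V$ with its $(0,1)$-matrix, and put $R(x)=\{y\mid(x,y)\in R\}$. If $R$ is a union of relations, its \emph{valency} $k_R=|R(x)|$ does not depend on $x$. The relations span a commutative matrix algebra $\M$, which is closed under transposition and consists of the matrices that are constant on each relation. A relation \emph{occurs} in $M\in\M$ if $M$ is nonzero on it. By hypothesis, the arcs form a single relation $A=\Gamma_{1,g-1}$. So every arc lies on a minimal circuit, and the number $(A^l)_{xy}$ of walks of length $l$ from $x$ to $y$ depends only on $l$ and $\tw(x,y)$.

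\begin{lemma}\label{basic}
Let $P,Q,R$ be relations.
\begin{itemize}
\item[{\rm(i)}] $p_{P,Q}^Rk_R$ is divisible by $k_P$ and by $k_Q$.
\item[{\rm(ii)}] If $k_P=1$, then $P$ is a permutation matrix and $PR$ is a relation.
\item[{\rm(iii)}] If $k_R=3$ and $R(x)=\{y_1,y_2,y_3\}$, then $(y_1,y_2)$, $(y_2,y_3)$ and $(y_3,y_1)$ lie in the same relation.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Counting triples of vertices in three ways gives the standard identity $p_{P,Q}^Rk_R=p_{R,Q^\top}^Pk_P=p_{P^\top,R}^Qk_Q$ (see \cite{BI}).

(ii) All row and column sums of $P$ are $1$. Multiplication by $P$ permutes the nonzero $(0,1)$-matrices in $\M$ and preserves inclusion, so it permutes the minimal ones.

(iii) (Compare \cite[Lemma 2.4]{Y}.) Let $U$ be the relation containing $(y_1,y_2)$. In the digraph that $U$ induces on $R(x)$, every vertex has in-degree $p_{R,U}^R$ and out-degree $p_{R,U^\top}^R$. This digraph is therefore complete or a directed triangle.
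\end{proof}

A relation $U\neq I$ occurs in $A^\top A$ exactly when $p_{A,U}^A\neq0$, and then it contains a pair from every set $A(x)$. By Lemma \ref{basic} (iii), $U$ is unique up to transposition. Putting $D=U\cup U^\top$, we get
\begin{equation}\label{mu}
AA^\top=A^\top A=3I+\mu D,\qquad\mu\in\{1,2,3\},\qquad\mu k_D=6.
\end{equation}
Write $y\sim z$ if $(y,z)\in D$. Two distinct vertices $y,z$ have exactly $\mu$ common out-neighbours and $\mu$ common in-neighbours if $y\sim z$, and none otherwise.

\bigskip
\noindent\textbf{Outline of the proof of Theorem \ref{main}.}
Section 2 deals directly with $\mu\geq2$. In Section 3 we take $\mu=1$, which leaves three possibilities for $A^2$. In the first two, $\Gamma$ is a quotient of the cubic lattice, and we determine the quotient. In the third, a bound on relations of valency $1$ leaves only (ii) and (iv). That bound is proved in Section 4.

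\section{$\mu\geq2$}

\begin{prop}\label{large}
If $\mu=3$, then $\Gamma$ is as in Theorem {\rm\ref{main} (vi)}. If $\mu=2$, then $\Gamma$ is as in {\rm(viii)} with $n=2$.
\end{prop}

\begin{proof}
Each set $A(x)$ lies in one connected component of the graph $D$, and this component is the same for $x$ and $x'$ when $x\sim x'$. By strong connectivity, we may list the components as $X_i$ $(i\in\Z_r)$ so that all arcs leaving $X_i$ end in $X_{i+1}$.

If $\mu=3$, then $k_D=2$ and the components are the triangles $A(x)$. So every vertex of $X_i$ is joined to every vertex of $X_{i+1}$, and $r=g$. This is (vi).

Let $\mu=2$. Distinct vertices $x$ now have distinct sets $A(x)$, so every vertex lies in three triangles of the cubic graph $D$. Hence $|X_i|=4$. For $x\in X_i$ write $A(x)=X_{i+1}\setminus\{\theta x\}$; then $\theta$ is a permutation of $V$. There are three walks of length $2$ from $x$ to $\theta^2x$, and two to each other vertex of $X_{i+2}$. Since $g\geq3$, this gives $r\geq3$. If $r\geq4$, then $\tw(x,z)=(2,r-2)$ for all $z\in X_{i+2}$, which contradicts these counts. So $r=3$.

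The three in-neighbours of $x$ lie in $X_{i+2}$ and receive equally many walks of length $2$ from $x$. Therefore $\theta^2x$ is not one of them, that is, $\theta^3x=x$. Thus $\Gamma\simeq\Cay(\Z_2^2\times\Z_3,\{(v,1)\mid v\neq0\})$, which is (viii) with $n=2$.
\end{proof}

\section{$\mu=1$}

From now on $\mu=1$, and so $k_D=6$. A \emph{frame} with \emph{base} $x$ is a quadruple $(x;y_1,y_2,y_3)$ such that $A(x)=\{y_1,y_2,y_3\}$. Given a frame and $i\neq j$, let $z_{ij}=z_{ji}$ be the unique common out-neighbour of $y_i$ and $y_j$.

\begin{lemma}\label{cases}
One of the following holds, where $S,B$ are relations of valency $3$ and $T$ is a relation of valency $1$.
\begin{itemize}
\item[{\rm C1)}] $A^2=S+2B$ and $\Gamma_{2,g-2}=S$.
\item[{\rm C2)}] $A^2=S+2B$ and $\Gamma_{2,g-2}=B$.
\item[{\rm C3)}] $A^2=3T+TD$ and $A=TA^\top$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a frame. If two of $z_{12},z_{13},z_{23}$ coincide, then all three do, and this is the only vertex $z$ with $(A^2)_{xz}=3$. The relation $T$ containing $(x,z)$ then has valency $1$, and $A(x)=A^\top(z)$ gives $A=TA^\top$. Now C3 follows from \eqref{mu}.

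Otherwise $A^2=S+2B$, where $S,B\in\M$ are disjoint $(0,1)$-matrices of valency $3$. By Lemma \ref{basic} (i), every relation occurring in $A^2$ has valency divisible by $3$, so $S$ and $B$ are relations. One of them is $\Gamma_{2,g-2}$.
\end{proof}

\subsection{A covering in the cases C1 and C2}

In these cases, let $z_{ii}$ be the remaining out-neighbour of $y_i$. Then
\[
A(y_i)=\{z_{i1},z_{i2},z_{i3}\},\quad S(x)=\{z_{11},z_{22},z_{33}\},\quad B(x)=\{z_{12},z_{13},z_{23}\}.
\]

\begin{lemma}\label{cube}
For every frame, $z_{12},z_{13},z_{23}$ have a common out-neighbour.
\end{lemma}

\begin{proof}
Since $z_{12}\sim z_{23}$, these two have a common out-neighbour $w$. Suppose that $z_{13}\not\to w$. As $(AB)_{xw}=(BA)_{xw}=2$, one of $(y_1,w)$, $(y_3,w)$ lies in $B$. By symmetry we may assume the latter, and then $z_{33}\to w$. Apply Lemma \ref{basic} (iii) to the three sets
\[
B(x)=\{z_{23},z_{12},z_{13}\},\quad A(y_3)=\{z_{23},z_{13},z_{33}\},\quad A^\top(w)=\{z_{23},z_{33},z_{12}\}.
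\]
It shows that any two of the relations containing $(z_{23},z_{12})$, $(z_{23},z_{13})$ and $(z_{23},z_{33})$ are transposes of each other. So they are symmetric, and $D$ is a single relation. Also $z\sim z_{33}$ for all three $z\in B(x)$. Hence $p_{B,D}^Sk_S=9$, which is not divisible by $k_D=6$. This contradicts Lemma \ref{basic} (i).
\end{proof}

The next construction is a discrete form of the developing map of a flat manifold. Let $e_1,e_2,e_3$ be the standard basis of $\Z^3$. The symmetric group ${\rm Sym}(3)$ acts on $\Z^3$ by permuting this basis.

\begin{lemma}\label{cover}
There is a surjection $\pi:\Z^3\to V$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] If $x=\pi(u)$, then the sets $A(x)$, $S(x)$, $B(x)$ and $A^\top(x)$ consist, respectively, of the vertices $\pi(u+e_i)$, $\pi(u+2e_i)$, $\pi(u+e_i+e_j)$ with $i\neq j$, and $\pi(u-e_i)$.
\item[{\rm(ii)}] If $\pi(u)=\pi(u')$, then there is $\sigma\in{\rm Sym}(3)$ such that $\pi(u+v)=\pi(u'+\sigma v)$ for all $v\in\Z^3$.
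\end{itemize}
\end{lemma}

\begin{proof}
Call a walk $a\to b\to c$ \emph{straight} if $(a,c)\in S$. Since $p_{S,A^\top}^A=p_{A^\top,S}^A=1$, each arc is the first arc of exactly one straight walk, and the second arc of exactly one.

Define three maps on frames by $\phi_i(x;y_1,y_2,y_3)=(y_i;z_{i1},z_{i2},z_{i3})$. From the image we recover $x$, because $x\to y_i\to z_{ii}$ is straight. We then recover $y_j$ for $j\neq i$, as the middle vertex of the other walk of length $2$ from $x$ to $z_{ij}$. So $\phi_i$ permutes the finite set of frames.

Let $f=(x;y_1,y_2,y_3)$, let $w$ be given by Lemma \ref{cube}, and let $y_i\to z_{12}\to w_i$ be straight for $i=1,2$. Then $w_1\neq w_2$, and by definition
\[
\phi_2\phi_1f=(z_{12};\ast,w_1,w),\qquad\phi_1\phi_2f=(z_{12};w_2,\ast,w).
\]
Both are frames, so both equal $(z_{12};w_2,w_1,w)$. By symmetry, all the $\phi_i$ commute.

Fix $f$, put $f_u=\phi_1^{u_1}\phi_2^{u_2}\phi_3^{u_3}f$, and let $\pi(u)$ be the base of $f_u$. For the frame $f_u$ we have $y_i=\pi(u+e_i)$ and $z_{ij}=\pi(u+e_i+e_j)$ for all $i,j$. This describes $A(x)$, $S(x)$ and $B(x)$, and shows that $\pi$ is onto. The in-neighbours $\pi(u-e_i)$ of $\pi(u)$ are distinct, since they form $B(\pi(u-(1,1,1)))$. This proves (i).

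If $\pi(u)=\pi(u')$, then $f_{u'}$ is obtained from $f_u$ by renumbering the out-neighbours by some $\sigma$. This renumbering conjugates $\phi_i$ to $\phi_{\sigma(i)}$, which proves (ii).
\end{proof}

By (i), a walk starting at $\pi(u)$ lifts uniquely to a sequence of steps $e_i$ starting at $u$. Reordering the steps does not change the end of the walk. For $v\in\N^3$, where $0\in\N$, put $|v|=v_1+v_2+v_3$.

\subsection{The case C1}

\begin{prop}\label{C1}
If {\rm C1} holds, then $\Gamma$ is as in Theorem {\rm\ref{main} (v)}.
\end{prop}

\begin{proof}
Vertices two steps apart on a minimal circuit form a pair in $\Gamma_{2,g-2}=S$, so all steps of a minimal circuit are equal. Every arc lies on such a circuit. Hence $\pi(u+ge_i)=\pi(u)$ for all $u$ and $i$, and $\pi$ induces a map $\Z_g^3\to V$.

Suppose that this map is not injective. Choose $u$ and $v\in\N^3\setminus g\Z^3$ with $\pi(u+v)=\pi(u)$ and with $|v|$ as small as possible, and put $x=\pi(u)$. Then all $v_i<g$. In particular $v$ does not describe a minimal circuit, so $|v|>g$. The reduction of $-v$ modulo $g$ is another candidate for $v$. Its coordinate sum is at most $3g-|v|$, and at most $2g-|v|$ if some $v_i=0$. By minimality, $|v|\leq3g/2$ and all $v_i\geq1$.

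If two coordinates equal $1$, we may assume that $v=(g-1,1,1)$. Then $\pi(u+e_2+e_3)=\pi(u+v+e_1)$ lies in $B(x)\cap A(x)$, so $B=A$. Each vertex of $A(x)$ then has two in-neighbours in $A(x)$, contrary to $g\geq3$. So we may assume that $v_1,v_2\geq2$.

Let $w=(1,1,1)$ or $(2,1,0)$. Both $w$ and $v-w$ lie in $\N^3$ and have at least two nonzero coordinates. They describe a walk from $x$ to $\pi(u+w)$ and a walk back. If either could be shortened, we would get a closed walk of length less than $|v|<2g$ using two different steps. Its step sum would lie outside $g\Z^3$, contrary to minimality. Hence $\tw(x,\pi(u+w))=(3,|v|-3)$ for both choices of $w$. But $\pi(u+(2,1,0))$ has an in-neighbour in $S(x)$, while all in-neighbours of $\pi(u+(1,1,1))$ lie in $B(x)$. This is a contradiction.

Thus $\Gamma\simeq\Cay(\Z_g^3,\{e_1,e_2,e_3\})$. If $g\geq4$, then $(2,2,0)$ and $(3,1,0)$ both have two way distance $(4,2g-4)$ from $0$, but are reached by $6$ and $4$ walks of length $4$, respectively. So $g=3$.
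\end{proof}

The two pairs of test vertices in this proof are those of \cite[Proposition 3.9]{YLW2}.

\subsection{The case C2}

Now consecutive steps of a minimal circuit are distinct. Since the steps can be reordered, they are all distinct. Hence $g=3$ and
\begin{equation}\label{plane}
\pi(u+(1,1,1))=\pi(u)\quad\text{for all }u.
\end{equation}

\begin{lemma}\label{sym}
Let $\sigma\in{\rm Sym}(3)$. Suppose that $\sigma$ is even or that $D$ is a relation. Then $\tw(\pi(u),\pi(u+v))=\tw(\pi(u),\pi(u+\sigma v))$ for all $u,v\in\Z^3$.
\end{lemma}

\begin{proof}
Fix $u$ and put $x=\pi(u)$. We first check the six vectors $v=(a,b,0)$ with $0\leq a\leq2$ and $0\leq b\leq1$. For five of them, both pairs lie in the same one of $I,A,S,B$ by Lemma \ref{cover} (i). By \eqref{plane}, the sixth vector $(2,1,0)$ may be replaced by $e_1-e_3$. For $i\neq j$, let $R_{ij}\subseteq D$ be the relation containing $(x,\pi(u+e_i-e_j))$. If $D$ is a relation, then all $R_{ij}$ are equal. In any case, for $\{i,j,k\}=\{1,2,3\}$, Lemma \ref{basic} (iii) applied to $A(\pi(u-e_j))$ and $A^\top(\pi(u+e_k))$ gives $R_{ij}=R_{kj}^\top=R_{ki}$. So $R_{13}=R_{21}=R_{32}$, as required for even $\sigma$.

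Let $s_1,s_2,s_3$ be the elementary symmetric polynomials in $t_1,t_2,t_3$, and let $K=\mathbb{C}[s_1,s_2,s_3]$. It is classical (see \cite{Ar}) that the six monomials $t_1^at_2^b$ with $a\leq2$ and $b\leq1$ generate $\mathbb{C}[t_1,t_2,t_3]$ as a $K$-module. Indeed, $t_3=s_1-t_1-t_2$, while $t_2$ satisfies a monic quadratic over $K[t_1]$ and $t_1$ satisfies a monic cubic over $K$.

Let $\Phi$ be the linear map sending each monomial $t^v$ to the characteristic row vector of the vertex $\pi(u+v)$. By Lemma \ref{cover} (i) and \eqref{plane},
\[
\Phi(s_1F)=\Phi(F)A,\qquad\Phi(s_2F)=\Phi(F)B,\qquad\Phi(s_3F)=\Phi(F).
\]
Hence the polynomials $F$ such that $(\Phi(F-\sigma F)M)_x=0$ for all $M\in\M$ form a $K$-module. A monomial $t^v$ belongs to it exactly when $M_{\pi(u+v),x}=M_{\pi(u+\sigma v),x}$ for all $M\in\M$, that is, when the lemma holds for $v$. The module contains the six generators, so it contains every monomial. This proves the lemma for $v\in\N^3$, and by \eqref{plane} for all $v$.
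\end{proof}

Let $\omega$ be a primitive cube root of unity. We identify $\Z^3/\Z(1,1,1)$ with the principal ideal domain $\Z[\omega]$ by $e_i\mapsto\omega^{i-1}$, and regard $\pi$ as a map on $\Z[\omega]$. Even permutations act as $\xi\mapsto\omega^j\xi$, and odd ones as $\xi\mapsto\omega^j\bar\xi$. By Lemma \ref{sym}, the group of periods
\[
\Lambda=\{\lambda\in\Z[\omega]\mid\pi(\xi+\lambda)=\pi(\xi)\text{ for all }\xi\}
\]
is an ideal, and $\bar\Lambda=\Lambda$ if $D$ is a relation.

\begin{lemma}\label{ideal}
We have $\Gamma\simeq\Cay(\Z[\omega]/\Lambda,\{1,\omega,\omega^2\})$.
\end{lemma}

\begin{proof}
Suppose that $\pi(u)=\pi(u')$. Lemma \ref{cover} (ii) gives a map $h(\xi)=\sigma\xi+b$ with $\pi h=\pi$ and $h(u)=u'$. It suffices to prove that $\sigma=1$, for then $u'-u=b\in\Lambda$. Assume that $\sigma\neq1$. No map $\xi\mapsto\sigma\xi+b'$ that preserves $\pi$ can fix a point $\xi$, because the three vertices $\pi(\xi+\omega^i)$ are distinct.

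If $h(\xi)=\omega^j\xi+b$, then $h(\xi)-\xi$ runs through a residue class modulo $1-\omega$, so it takes one of the values $0,1,-1$. This gives a fixed point of $h$ or a loop in $\Gamma$, and both are impossible.

If $h(\xi)=\omega^j\bar\xi+b$, then $h^2$ is the translation by $\lambda=b+\omega^j\bar b$. So $\lambda\in\Lambda$, and hence $\omega\lambda\in\Lambda$. The map $\xi\mapsto h(\xi)+\omega\lambda$ therefore preserves $\pi$. But it fixes $-\omega^2b$, a contradiction.
\end{proof}

\begin{prop}\label{C2}
If {\rm C2} holds, then $\Gamma$ is as in Theorem {\rm\ref{main} (i), (iii), (vii)} or {\rm(viii)}.
\end{prop}

\begin{proof}
Identify $\Gamma$ with the Cayley digraph in Lemma \ref{ideal}, and put $\rho=1-\omega$.

\medskip\noindent\textbf{Case 1.} $D$ is not a relation.

The relation containing $(0,\rho)$ is not symmetric, so $\partial(0,\rho)\neq\partial(0,-\rho)$. Both distances are at most $3$, since $\rho=2+\omega^2$ and $-\rho=2\omega+\omega^2$. So one of them is $1$ or $2$. This means that $\Lambda$ contains $c\varepsilon-\rho$ for some unit $\varepsilon$ and some $c\in\{1,2\}$. The norm of this element is $c^2+3$ or $c^2+3\pm3c$, which is one of $1,4,7,13$. The index $|V|$ of $\Lambda$ divides this norm, and $|V|>k_D=6$. Hence $\Z[\omega]/\Lambda$ is $\Z_7$ or $\Z_{13}$, with its three cube roots of unity as connection set. This gives (i) or (iii).

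\medskip\noindent\textbf{Case 2.} $D$ is a relation.

Write $\Lambda=(\lambda)$. As $\lambda/\bar\lambda$ is a unit, the argument of $\lambda$ is a multiple of $30^\circ$. Thus $\Lambda=(n\rho)$ or $\Lambda=(n)$ for a positive integer $n$, and $n\geq2$ since $|V|>6$. The ideal $(n\rho)$ is the kernel of the additive map $a+b\omega\mapsto(b,a+b)$ onto $\Z_n\times\Z_{3n}$, and so it gives (viii).

The ideal $(n)$ gives (vii), once we exclude $n=3r$ with $r\geq2$. For this we compare $\pi(r+1,0,0)$ and $\pi(r,1,0)$, as in \cite[Proposition 2.11]{YLW2}. The distance from $0$ to a vertex is the least $|v|$ among its representatives $v\in\{0,\ldots,n-1\}^3$ having a zero coordinate. For our two vertices, these sums are $r+1,4r-2$ and $r+1,4r-2,4r+1$. For their negatives, they are $2r-1,2r+2$ and $2r-1,2r+2,5r-1$. So both vertices have two way distance $(r+1,2r-1)$ from $0$. They are reached by $1$ and $r+1$ shortest walks, respectively, a contradiction.
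\end{proof}

\subsection{The case C3}

Write $T(x)=\{\tau x\}$. Since $TA=AT$, the permutation $\tau$ is an automorphism of $\Gamma$, and $A=TA^\top$ says that
\begin{equation}\label{turn}
x\to y\quad\Longleftrightarrow\quad y\to\tau x.
\end{equation}
Let $m$ be the order of $\tau$. Each power $T^j$ is a relation. So every $\tau$-orbit has size $m$, and $a_j=\partial(x,\tau^jx)$ does not depend on $x$.

Let $R$ be a relation occurring in $A^l$. Call the pair $(R,l)$ \emph{reduced} if $l\leq1$ or if $R$ does not occur in $TA^{l-2}$. By commutativity, this means that for $(x,y)\in R$ no walk of length $l$ from $x$ to $y$ contains a segment $z\to z'\to\tau z$. For instance, if $j\geq1$, then $T^j$ occurs in $A^{2j}$, but $(T^j,2j)$ is not reduced.

\begin{lemma}\label{four}
There are at most four reduced pairs $(R,l)$ with $k_R=1$.
\end{lemma}

We postpone the proof to Section 4. The next lemma produces reduced pairs. Its part (iii) extends the idea of \cite[Lemma 4.1 (i)]{YLW2}.

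\begin{lemma}\label{many}
Let $j\not\equiv0\pmod m$.
\begin{itemize}
\item[{\rm(i)}] The pair $(I,g)$ is reduced, and $g<2m$.
\item[{\rm(ii)}] If $(x,z)\in T^jD$, then $a_{1+j}-2\leq\partial(x,z)\leq a_j$.
\item[{\rm(iii)}] At least one of $(T^{1+j},a_{1+j})$ and $(T^{1-j},a_{1-j})$ is reduced.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that a minimal circuit, read cyclically, contains $x\to y\to\tau x\to w$. Then $T=\Gamma_{2,g-2}$. By \eqref{turn}, we may replace $y$ by any $y'\in A(x)$. So $(y',w)\in T$ for three vertices $y'$, which is absurd. Thus $(I,g)$ is reduced. Since $I=T^m$ occurs in $A^{2m}$ and $(I,2m)$ is not reduced, $g<2m$.

(ii) Here $z\sim\tau^jx$. A common out-neighbour $y$ of these two vertices gives a walk $z\to y\to\tau^{1+j}x$, whence the lower bound. The in-neighbours of $\tau^jx$ form $(T^jA^\top)(x)$, and $T^jA^\top$ is a relation. So they are all at distance $a_j-1$ from $x$. One of them is an in-neighbour of $z$, whence the upper bound.

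(iii) Otherwise $a_j\leq a_{1+j}-2$ and $a_{-j}\leq a_{1-j}-2$. Take $z\sim\tau^jx$. Then $(x,z)\in T^jD$ and $(z,x)\in T^{-j}D$, so (ii) gives $\tw(x,z)=(a_j,a_{-j})=\tw(x,\tau^jx)$. This forces $z=\tau^jx$, a contradiction.
\end{proof}

\begin{prop}\label{C3}
If {\rm C3} holds, then $\Gamma$ is as in Theorem {\rm\ref{main} (ii)}, or $\Gamma\simeq\Pi$.
\end{prop}

\begin{proof}
Consider the residues $l-2j\in\Z_{2m}$ for which $T^j$ occurs in $A^l$. They are closed under addition, so they form the subgroup generated by a divisor $d$ of $2m$. Taking $j=0$ shows that $d$ divides the length of every closed walk. Hence walks with the same ends have congruent lengths modulo $d$.

\begin{step}
Either $m=2$, or $(d,m)\in\{(2,3),(2,4),(3,3),(3,6)\}$.
\end{step}

Among the pairs giving a fixed residue, let $(T^j,l)$ have the least $l$. It is reduced. The others are $(T^{j+i},l+2i)$ with $i\geq1$, and these are not reduced. So exactly $2m/d$ reduced pairs have a power of $T$ as first entry. Lemma \ref{many} (iii), for $1\leq j\leq\lfloor m/2\rfloor$, supplies $\lfloor m/2\rfloor$ distinct such pairs. None of them is $(I,g)$, because $a_0=0$. By Lemma \ref{four},
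\begin{equation}\label{count}
\lfloor m/2\rfloor+1\leq 2m/d\leq4.
\end{equation}
Hence $d\leq3$ and $m\leq2d$. Since $d\mid2m$ and $m\geq2$, the claim follows.

\begin{step}
If $m=2$, then $\Gamma$ is as in (ii).
\end{step}

Lemma \ref{many} (i) gives $g=3$, so $A^\top=TA$ occurs in $A^2=3T+TD$. Hence $D=A+A^\top$. By Lemma \ref{basic} (iii), there is a frame with $y_1\to y_2\to y_3\to y_1$. Reading subscripts modulo $3$, we obtain from \eqref{turn} the arcs
\[
x\to y_r\to\tau x\to\tau y_r\to x,\qquad y_r\to y_{r+1}\to\tau y_r\to\tau y_{r+1}\to y_r.
\]
The eight vertices shown are distinct, since they form $(I+T+A+A^\top)(x)$. Each has three out-neighbours in the display, so this is all of $\Gamma$. Sending $x,y_1,y_2,y_3$ to $1,i,k,j\in Q_8$, and their $\tau$-images to $-1,-i,-k,-j$, gives (ii), with arcs $q\to qi,qj,qk$.

\medskip
For the rest of the proof, let $m\geq3$, so that $d\in\{2,3\}$.

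\begin{step}
We have $m\neq6$ and $a_{-1}\leq4$.
\end{step}

Suppose that $m=6$. Equality holds in \eqref{count}, so the pairs counted on its left side are the only reduced pairs $(T^j,l)$. None of them has first entry $T$. By Lemma \ref{many} (iii) with $j=3$, the pair $(T^4,a_4)$ is reduced. So $a_4<8$ and $a_4\equiv8\pmod3$. By Lemma \ref{basic} (i), $T$ is the only relation of valency $1$ in $A^2$, and therefore $a_4=5$. The map $M\mapsto T^5M^\top$ fixes $A^5$ and $TA^3$, and sends $T^4$ to $T$. So $(T,5)$ is reduced as well, a contradiction.

If $m=3$, then $a_{-1}=a_2\leq4$. If $m=4$, then $(T^3,a_3)$ is reduced by Lemma \ref{many} (iii) with $j=2$. So $a_{-1}=a_3$ is even and less than $6$.

\begin{step}
We have $(d,m)=(2,3)$, and $D=TD$ is a relation.
\end{step}

Let $(x,z)\in TD$. Both $z$ and $\tau x$ end walks of length $2$ from $x$. As $d\geq2$ and $g\geq3$, both are at distance exactly $2$ from $x$. Lemma \ref{many} (ii) with $j=-1$ gives $\partial(z,x)\leq a_{-1}$, and equality would put $(x,z)$ in $T$. Thus
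\[
\partial(z,x)<a_{-1}\leq4\quad\text{and}\quad d\mid2+\partial(z,x).
\]
If $d=3$, then all six vertices $z$ are in-neighbours of $x$, which is impossible. So $d=2$, $\partial(z,x)=2$ and $a_{-1}=4$. Therefore $TD=\Gamma_{2,2}$, and $D$ is a relation by Lemma \ref{basic} (ii).

If $m=3$, the symmetry of $TD$ gives $T^2D=D$, and so $TD=D$. If $m=4$, then $(T^3,4)$ is reduced, so $T^3$ occurs in $A^4=T^2(3I+D)^2$ but not in $TA^2=T^2(3I+D)$. Then $T$ occurs in $D^2$. So the relations $D$ and $TD$ meet, and again $TD=D$. In both cases the $6$-set $D(x)$ is a union of $\tau$-orbits. Hence $m=3$.

\begin{step}
We have $\Gamma\simeq\Pi$.
\end{step}

Since $D$ is a relation of valency $6$, two vertices $y\sim z$ lie in different $\tau$-orbits. Let $A(x)=\{q_0,q_1,q_2\}$, let $Y$ be the union of the orbits of the $q_j$, and let $X=\{x,\tau x,\tau^2x\}\cup D(x)$. Each of $X,Y$ consists of three orbits, and they are disjoint because $d=2$. As $A^2=3T+D$, all $27$ arcs leaving $Y$ end in $X$, so these are all the arcs entering $X$. By \eqref{turn}, all arcs leaving $X$ end in $Y$. Thus $V=X\cup Y$.

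The in-neighbours $p_0=x,p_1,p_2$ of $q_0$ represent the orbits in $X$. Each has one out-neighbour in each orbit of $Y$, say $p_i\to\tau^{h_{ij}}q_j$, where $h_{ij}\in\Z_3$ and $h_{0j}=h_{i0}=0$. If $i\neq i'$ and $h_{ij}-h_{i'j}=c$ for two values of $j$, then $p_i$ and $\tau^cp_{i'}$ have two common out-neighbours, contrary to $\mu=1$. So rows $1$ and $2$ of $(h_{ij})$ are $(0,1,2)$ and $(0,2,1)$ in some order. Exchanging $p_1$ and $p_2$ if necessary, we get $h_{ij}=ij$. By \eqref{turn}, the arcs of $\Gamma$ are $\tau^ap_i\to\tau^{a+ij}q_j\to\tau^{a+1}p_i$. These are the arcs of $\Pi$.
\end{proof}

Theorem \ref{main} now follows from Lemma \ref{cases} and Propositions \ref{large}, \ref{C1}, \ref{C2} and \ref{C3}.

\section{Proof of Lemma \ref{four}}

The \emph{shape} of a walk of length $l$ from $x$ to $y$ is the pair $(R,l)$ with $(x,y)\in R$. We call $l$ the length of this pair. A walk is \emph{reduced} if its shape is reduced. Every segment of a reduced walk is reduced. Order the reduced pairs by
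\[
(R,l)\preceq(R',l')\quad\Longleftrightarrow\quad l\leq l'\text{ and }R'\text{ occurs in }RA^{l'-l}.
\]
This partial order has two properties.
\begin{itemize}
\item[(a)] The shape of a reduced walk lies above the shape of each of its segments. This holds because $A^iRA^j=RA^{i+j}$.
\item[(b)] If $(R,l)\preceq(R',l')$, then \emph{every} walk of shape $(R,l)$ is an initial segment of a walk of shape $(R',l')$. This holds because $R$ occurs in $R'(A^\top)^{l'-l}$.
\end{itemize}

Let $\alpha=(R,l)$ be reduced with $l\geq1$, and let $(x,y)\in R$. Let $M\in\M$ be the $(0,1)$-matrix with the same support as $A^{l-1}$, and put
\[
c(\alpha)=(AM)_{xy}=(MA)_{xy}.
\]
Among the walks of length $l$ from $x$ to $y$, this number counts both the possible second vertices and the possible penultimate vertices. By the first description, $c$ does not decrease when a reduced walk is extended at its end to a longer reduced walk. By the second, a walk of shape $\alpha$ has at most $3-c(\alpha)\leq2$ reduced extensions by one arc, since each possible penultimate vertex $z$ rules out the arc $y\to\tau z$. So if $c(\alpha)\geq2$, a fixed walk of shape $\alpha$ has at most one reduced extension of each length. With (b), this gives:
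\begin{itemize}
\item[(c)] If $c(\alpha)\geq2$, then at most one maximal pair lies above $\alpha$. If $c(\alpha)=3$, then $\alpha$ is itself maximal.
\end{itemize}

If $k_R=1$, then the in-neighbours of $y$ form $(RA^\top)(x)$, and $RA^\top$ is a relation. So $c(\alpha)=3$ and $\alpha$ is maximal. The only pair of length $0$ is $(I,0)$. It therefore suffices to show that \emph{there are at most three maximal pairs}.

If there is at most one reduced pair of each length, then the reduced pairs form a chain by (a), and we are done. Otherwise, let $t\geq2$ be the least length for which there are several. No pair of length less than $t$ is maximal. There is just one reduced pair of length $t-1$, and it lies below all longer ones. By (b), there are exactly two reduced pairs $\beta,\gamma$ of length $t$, and every reduced walk of length $t-1$ has exactly one extension of each of these shapes.

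Call a reduced pair of length $t+1$ \emph{mixed} if it lies above both $\beta$ and $\gamma$. (Such pairs are the analogue of the common relation in Yamazaki's lemma for symmetric schemes; see \cite[Lemma 2.8]{Y} and the account in \cite{DKP}.) Let $\alpha=(R,t+1)$ be mixed and $(x,y)\in R$. Among the walks of length $t+1$ from $x$ to $y$, one has an initial segment of shape $\beta$ and another has an initial segment of shape $\gamma$. Their penultimate vertices differ, so $c(\alpha)\geq2$.

\medskip\noindent\textbf{Case 1.} There are at least two mixed pairs.

Each of $\beta,\gamma$ lies below at most two pairs of length $t+1$. So there are exactly two reduced pairs of length $t+1$, both mixed, and every maximal pair lies above one of them. By (c), there are at most two maximal pairs.

\medskip\noindent\textbf{Case 2.} There is at most one mixed pair.

By (c), at most one maximal pair lies above a mixed pair. Fix a reduced walk $W$ of length $t-1$. By (b), any other maximal pair is the shape of an extension of $W$, and by (a) this extension has no segment of mixed shape. Hence its segments of length $t$ all have shape $\beta$, or all have shape $\gamma$. Either condition determines the extension arc by arc, so each yields at most one maximal pair. There are thus at most three maximal pairs, and Lemma \ref{four} is proved.\hfill$\Box$

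\end{document}
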